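\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\DeclareMathOperator{\KS}{C}
\DeclareMathOperator{\CAM}{CAM}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Capt}{Cap}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Muchnik's Conditional Complexity Theorem\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Muchnik's theorem, an $n$-bit string $a$ has an almost shortest description relative to $b$ that can be found from $a$ and logarithmic advice, without looking at $b$. We prove two polynomial-time versions of this theorem. In the first one, the description is computed in polynomial time and decoded by a polynomial-time Arthur--Merlin protocol, with the optimal precision $O(\log n)$ in place of the known $O(\log^3 n)$. In the second one, decoding is unrestricted, but the encoder uses random bits instead of advice, and the overhead is $O(\log n\log\log n)$ in place of the known $O(\log^2 n)$. The second result also gives explicit extractors with seed length $O(\log n\log\log n)$ and entropy loss $O(\log n)$ for every min-entropy.
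\end{abstract}

\section{Muchnik's Theorem}

We write $\KS(u\mid v)$ for the Kolmogorov complexity of $u$ conditional on $v$, and $\KS^t(u\mid v)$ for its version in which the program must stop in $t$ steps. Logarithms are binary. Our starting point is the following result of An.~Muchnik~\cite{muchnik}.

\begin{theorem}\label{th:muchnik}
If $|a|=n$ and $\KS(a\mid b)<k$, then some string $p$ of length at most $k$ satisfies $\KS(p\mid a)=O(\log n)$ and $\KS(a\mid b,p)=O(\log n)$.
\end{theorem}

One can think of $p$ as a message. The sender knows only $a$, the receiver knows only $b$, and each of them gets logarithmic advice. How much computation do they need? Logarithmic advice suffices when both work in polynomial space~\cite{musatov}. It also suffices when the sender works in polynomial time and the receiver is unrestricted~\cite{bmvz,teutsch}.

For the case when both are time-bounded, Musatov, Romashchenko and Shen \cite[Theorem~7]{mrs} proved a version with precision $O(\log^3 n)$. It uses the Arthur--Merlin complexity of Buhrman, Lee and van Melkebeek~\cite{blvm}, defined as follows. Fix a universal nondeterministic machine $U$. Then $\CAM^t(u\mid v)$ is the least length of a program $\pi$ such that all branches of $U(\pi,v,r)$ stop in $t$ steps and, for more than $2/3$ of the random strings $r$, some branch prints $u$ and no branch prints anything else. The term $\log^3 n$ is inherited from the language compression theorem of~\cite{blvm}, and such a term still appears in recent work on this kind of complexity~\cite{ghllo}. We show that the precision of Theorem~\ref{th:muchnik} can be fully restored.

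\begin{theorem}\label{th:am}
There is a constant $c$ with the following property. Let $|a|=n\ge2$, $t\ge n+|b|$ and $\KS^t(a\mid b)<k$. Then there is a string $p$ such that
\begin{itemize}
\item $|p|\le k$;
\item $\KS^{n^c}(p\mid a)\le c\log n$;
\item $\CAM^{t^c}(a\mid b,p)\le c\log t$.
\end{itemize}
\end{theorem}

\textbf{Remarks}.
1.~For $t=\poly(n)$ both complexities are $O(\log n)$. The bound on $|b|$ is only a convenience, since at most $t$ bits of $b$ are read in $t$ steps.

2.~This precision is optimal. Take $a$ with $\KS(a)\ge n$, and let $b_j$ be $a$ without its last $j$ bits, so that we may use $k=j+O(1)$. The corresponding message $p_j$ must have length $j-O(\log n)$ or more. Hence there are $\Omega(n/\log n)$ different messages, and one of them has $\KS(p_j\mid a)\ge\log n-O(\log\log n)$.

3.~If one-way functions exist, $\CAM^{t^c}$ cannot be replaced by $\KS^{t^c}$. Otherwise, by trying all advice strings, we could find and verify in polynomial time a short program for any output of a pseudorandom generator. Such generators exist if one-way functions do~\cite{hill}.

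\smallskip
The next question is whether advice is needed at all. Bauwens and Zimand~\cite{bz} showed that a polynomial-time sender can toss coins instead, if the receiver is unrestricted. Their message has length $k+O(\log k\cdot\log(n/\eps))$, where $\eps$ is the error probability. For constant $\eps$ and $k=n^{\Omega(1)}$ this overhead is of order $\log^2 n$. We reduce it to $O(\log n\log\log n)$. Error parameters ($\eps$ and $\delta$) are always assumed to be negative powers of~$2$.

\begin{theorem}\label{th:random}
For all $n\ge2$, $k\le 2n$ and $1/n\le\eps\le1/2$ there is a function $F\colon\bits^n\times\bits^d\to\bits^k$ with
$$d=O\Bigl(\log n\cdot\log\frac{\log n}{\eps}\Bigr),$$
computable in time $\poly(n)$ given $n,k,\eps$, such that for all $a\in\bits^n$ and all $b$ with $\KS(a\mid b)\le k$, the inequality
$$\KS(a\mid b,s,F(a,s))\le c\log n$$
holds with probability at least $1-\eps$ over $s\in\bits^d$. Here $c$ is an absolute constant.
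\end{theorem}

To remove the receiver's advice as well, let $P_a$ be the polynomial whose coefficients are the bits of $a$. The sender transmits $n,k,\eps,s,F(a,s)$ and a pair $(u,P_a(u))$, where $u$ is random in a field of size about $2n^{c+1}/\eps$. The receiver enumerates the at most $2n^c$ strings $x\in\bits^n$ with $\KS(x\mid b,s,F(a,s))\le c\log n$ and takes the first one with $P_x(u)=P_a(u)$. The message has length $k+O(d)$, and the error probability is at most $2\eps$.

The ideal statement would have $d=O(\log n)$ for constant $\eps$; a logarithmic overhead is necessary~\cite{bz}. We miss it by a factor of $\log\log n$ and do not know how to remove this factor.

The two proofs are independent. In Sect.~\ref{sec:am} we formulate a statement about compressing sets, deduce Theorem~\ref{th:am} from it, and then prove it. In Sect.~\ref{sec:random} we prove Theorem~\ref{th:random} and use it to construct extractors.

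\section{Muchnik's Theorem and Arthur--Merlin Tests}\label{sec:am}

As in~\cite{blvm,mrs}, our basic tool is the reconstruction procedure for Trevisan's extractor~\cite{trevisan}. It needs a seed of length $O(\log^3 n)$, and this seed is the source of the error term in those papers. We will take the seed from the string $a$ itself.

\subsection{Tests and Decoders}

A \emph{test} is a Boolean circuit $T(w,r,\pi)$. We denote it by its value, the function
$$f(w)=\Pr_r[\,\exists\pi\ T(w,r,\pi)=1\,].$$
If we substitute the output of another circuit for $w$, or average $f$ over some bits of $w$, we again get a test. A test \emph{isolates} $x$ if $f(x)\ge2/3$ and $f(x')\le1/3$ for all $x'\ne x$.

A \emph{decoder} is a deterministic algorithm that may ask queries of one kind: it writes down a test and receives the string isolated by this test. When we say that a decoder \emph{finds} a string, we require that every test in that run does isolate something.

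\begin{lemma}\label{lem:am}
If a fixed decoder finds $a$ in $T$ steps on input $w$, then $\CAM^{\poly(T)}(a\mid w)=O(\log T)$.
\end{lemma}

\begin{proof}
Amplify each test by taking $O(T)$ independent copies and demanding witnesses for a majority of them. The bounds $1/3$ and $2/3$ become $\xi$ and $1-\xi$, where $\xi=2^{-T}/(4T)$. The nondeterministic machine simulates the decoder for $T$ steps. At each query it guesses an answer and a witness for the amplified test, using a new block of the random string. If the witness fails, it stops without output.

The true run has at most $T$ queries, each with at most $2^T$ possible answers. So with probability at least $3/4$ each of its amplified tests accepts the correct answer and nothing else. In this case some branch reaches the end, and by induction every such branch follows the true run.
\end{proof}

We say that a circuit $Q(x,\pi)$ \emph{defines} the set $\{x:\exists\pi\ Q(x,\pi)=1\}$.

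\medskip
\textbf{Compression statement (CS)}.
\emph{There are a polynomial-time algorithm (the encoder) and a polynomial-time decoder with the following property. Let $Q$ define a set $S\subset\bits^n$ with $\#S\le2^k$, where $k\le n$. For every $a\in S$ there is an advice string $\alpha$ of length $O(\log n)$ such that the encoder maps $(a,\alpha)$ to a string $p$ of length $k$, and the decoder finds $a$ from $(Q,p,\alpha)$.}

\medskip
Note that the encoder does not get $Q$, though $\alpha$ may depend on it.

\subsection{Proof of Muchnik's Theorem for $\CAM$-complexity}

We deduce Theorem~\ref{th:am} from (CS). If $k>n$, take $p=a$. Otherwise let $S=\{x\in\bits^n:\KS^t(x\mid b)<k\}$. This set contains $a$ and has fewer than $2^k$ elements. It is defined by a circuit that runs a given program on $b$ for $t$ steps, and this circuit is computed from $b,n,k,t$ in time $\poly(t)$. Take $p$ from (CS). The encoder gives the second inequality of the theorem. The decoder, together with Lemma~\ref{lem:am}, gives the third one.\qed

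\smallskip
The same argument improves the language compression theorem of~\cite{blvm}. For every language $A\in\mathrm{NP}$ and every $a\in A$ of length $n$,
$$\CAM^{\poly(n)}(a)\le\log\#(A\cap\bits^n)+O(\log n).$$
This also holds for an arbitrary $A$ given as an oracle, since all our circuits may have oracle gates.

\subsection{The Trevisan Function}

This subsection adapts the arguments of~\cite{trevisan,rrv,blvm} to tests. Let $n$ be large and $l=2\lceil10\log n\rceil$. Shorter strings are padded with zeros to length $n$ when needed. For $x\in\bits^n$ define $\hat x\colon\bits^l\to\bits$ by
$$\hat x(u_1,u_2)=\langle P_x(u_1),u_2\rangle,\qquad u_1,u_2\in\F_{2^{l/2}},$$
where the brackets denote the inner product of bit vectors modulo $2$. For $x\ne x'$,
\begin{equation}\label{eq:code}
\E_u(-1)^{\hat x(u)+\hat x'(u)}=\Pr_{u_1}[P_x(u_1)=P_{x'}(u_1)]\le n^{-9}.
\end{equation}

A \emph{design} is a sequence of $l$-element sets $I_1,\dots,I_m\subset\{1,\dots,d\}$. Its \emph{weight} is $\max_j\sum_{i<j}2^{\#(I_i\cap I_j)}$. Raz, Reingold and Vadhan~\cite{rrv} construct in polynomial time designs of weight at most $\rho m$ with $d=l\lceil l/\ln\rho\rceil$ for any $\rho>1$, and designs of weight at most $m$ with $d=O(l^2\log 2m)$. So for every $m\le n$ we have
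\begin{itemize}
\item a \emph{short design}, with $d=O(\log n)$ and weight at most $mn^{1/8}$;
\item a \emph{long design}, with $d=O(\log^3n)$ and weight at most $m$.
\end{itemize}
The Trevisan function for a given design is
$$\TR(x,y)=\hat x(y|_{I_1})\ldots\hat x(y|_{I_m}),\qquad y\in\bits^d.$$

Fix $j$. Let $y[u]$ be the seed $y$ with the bits in positions $I_j$ replaced by $u\in\bits^l$. For $i<j$ the function $u\mapsto\hat x(y[u]|_{I_i})$ depends on $\#(I_i\cap I_j)$ bits. The \emph{table} $\tau(x,j,y)$ is the concatenation of the truth tables of these $j-1$ functions. It is computable in polynomial time. Its length does not depend on $x$ or $y$ and is at most the weight of the design.

For a test $f$ on $\bits^d\times\bits^m$ and a bit $e$, put
\begin{align*}
\adv(f,x)&=\E_y f(y,\TR(x,y))-\E_{y,w}f(y,w),\\
f^e_{x,j}(y)&=\E_{u,w'}\,f\bigl(y[u],\ \TR(x,y[u])_{<j}\,(\hat x(u)\oplus e)\,w'\bigr),
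\end{align*}
where $w'\in\bits^{m-j}$. Each $f^e_{x,j}$ is a test in the variable $y$, constructible in polynomial time from $f,x,j$.

Let $H_j$ be the mean of $f(y,w)$ when the first $j$ bits of $w$ are those of $\TR(x,y)$ and the others are random. Then $H_j=\E f^0_{x,j}$ and $H_{j-1}=\E(f^0_{x,j}+f^1_{x,j})/2$. Summing the differences, we get
\begin{equation}\label{eq:hybrid}
\adv(f,x)=\frac12\sum_{j=1}^m\E_y\bigl(f^0_{x,j}(y)-f^1_{x,j}(y)\bigr).
\end{equation}

\begin{lemma}\label{lem:rec}
For either design, if $|f^0_{x,j}(y)-f^1_{x,j}(y)|\ge n^{-3}$, then a polynomial-time decoder finds $x$ from $f$, $y$, $\tau(x,j,y)$ and $O(\log n)$ bits of advice.
\end{lemma}

\begin{proof}
Let $\eta=n^{-3}$, and choose $e$ with $f^e_{x,j}(y)-f^{1-e}_{x,j}(y)\ge\eta$. Define the \emph{score} of $x'\in\bits^n$ as
$$\E_{u,w'}\,f\bigl(y[u],\ \TR(x,y[u])_{<j}\,(\hat x'(u)\oplus e)\,w'\bigr).$$
This is a test in $x'$. The decoder can build it, because the table determines $\TR(x,y[u])_{<j}$. The score has the form $\mu+\E_u h(u)(-1)^{\hat x'(u)}$, where $\mu=(f^0_{x,j}(y)+f^1_{x,j}(y))/2$ and $|h(u)|\le1/2$. The score of $x$ is at least $\mu+\eta/2$.

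Suppose that $L$ strings have score at least $\mu+\eta/4$. Summing over them and using the Cauchy--Schwarz inequality and~(\ref{eq:code}), we get
$$L\eta/4\le\tfrac12\sqrt{L+L^2n^{-9}},$$
so $L\le8n^6$. Since $nL<2^{l/2}$, there is a point $u_1$ where $P_x$ differs from $P_{x'}$ for all other strings $x'$ of this list.

The advice contains $n,m,j,e,u_1,P_x(u_1)$ and a rational $\theta$ within $\eta/16$ of $\mu+3\eta/8$. Consider the test that checks $P_{x'}(u_1)=P_x(u_1)$, takes $O(\eta^{-2})$ independent copies of the score test, and demands witnesses for at least a $\theta$ fraction of them. By Chebyshev's inequality it isolates $x$.
\end{proof}

A table for a short design will be called a \emph{digest} of $x$. It has length at most $mn^{1/8}$ and is computed from $x$ with $O(\log n)$ bits of advice.

\begin{lemma}\label{lem:digest}
If $|\adv(f,x)|\ge1/(8n)$ for a short design, then a polynomial-time decoder finds $x$ from $f$, a suitable digest of $x$, and $O(\log n)$ bits of advice.
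\end{lemma}

\begin{proof}
By~(\ref{eq:hybrid}), some $j$ and $y$ satisfy $|f^0_{x,j}(y)-f^1_{x,j}(y)|\ge1/(4nm)\ge n^{-3}$. Put $y$ into the advice and apply Lemma~\ref{lem:rec}.
\end{proof}

\subsection{Proof of the Compression Statement}

We use recursion from $n$ to $n'=\lfloor\sqrt n\rfloor$. When $n$ is below a suitable constant, the advice contains $a$. Otherwise let $\Delta=\lceil n^{1/4}\rceil$. Below, each step of the encoder or decoder may use $O(\log n)$ bits of advice, which include all lengths and indices involved.

\smallskip
\textbf{Small sets.} Here we use digests as a condenser, an idea of Ta-Shma, Umans and Zuckerman~\cite{tuz}. Suppose that $a\in S'\subset\bits^n$ and $\#S'\le2^\kappa$, where $\kappa\le\Delta$ and $S'$ is defined by a circuit. Take the short design with $m=\kappa+1$. Let $f(y,w)=1$ if $w=\TR(x,y)$ for some $x\in S'$, and $f(y,w)=0$ otherwise. Then $\adv(f,a)\ge1/2$, so $a$ can be found from some digest $q=\tau(a,j,y)$.

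The length of $q$ is at most $(\Delta+1)n^{1/8}\le n'$; pad it to length $n'$. It belongs to the set $\{\tau(x,j,y):x\in S'\}$, which has at most $2^\kappa$ elements. A circuit for this set is obtained by adding $\poly(n)$ gates to the circuit for $S'$. Applying (CS) recursively to $q$, we get a string of length $\kappa$. We call it the \emph{code of $a$ in $S'$}. From this code and the circuit for $S'$, the decoder finds $q$ and then $a$.

If $\#S\le2^\Delta$, we take $S'=S$ and $\kappa=\min\{k,\Delta\}$, pad the code to length $k$, and are done. From now on $\#S>2^\Delta$, so $k>\Delta$.

\smallskip
\textbf{Cutting the string.} We cut $a$ into two parts and try to use the second part as a seed for the first. Such cuts, and the alternative ``either random or compressible'' that we will use, are familiar from extractor constructions~\cite{nt,rsw}.

Let $a_{\le i}$ be the $i$-bit prefix of $a$. Let $i^*$ be the largest $i$ such that at least $2^\Delta$ elements of $S$ begin with $a_{\le i}$; clearly $0\le i^*<n$. The set $S'$ of elements of $S$ that begin with $a_{\le i^*+1}$ has size less than $2^\Delta$. Let $z\in\bits^\Delta$ be the code of $a$ in $S'$. Putting the next bit after $a_{\le i^*}$ into the advice, we obtain:

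\begin{quote}
(A) \emph{The decoder finds $a$ from $Q$, $a_{\le i^*}$ and $z$.}
\end{quote}

Now take the long design with $m=k-\Delta+2\le n$, and let $d=O(\log^3n)$ be its seed length. For $i\le i^*$ consider the test
$$f_i(y,w)=\Pr_h[\,\exists x\in S:\ h(x)=0\text{ and }\TR(x_{\le i},y)=w\,],$$
where $h\colon\bits^n\to\bits^\Delta$ is a random affine map. On average $h$ has at most $2^{k-\Delta}=2^m/4$ zeros in $S$, so $\E_{y,w}f_i(y,w)\le1/4$.

Recall that if pairwise independent events have probabilities summing to $\mu\ge1$, then at least one of them occurs with probability at least $\mu^2/(\mu^2+\mu)\ge1/2$. Apply this to the events $h(x)=0$ for the elements $x\in S$ that begin with $a_{\le i}$. We get $f_i(y,\TR(a_{\le i},y))\ge1/2$ for all $y$. Hence $\adv(f_i,a_{\le i})\ge1/4$.

By~(\ref{eq:hybrid}) we can choose $j=j(i)$ so that the tests $A^e_i=(f_i)^e_{a_{\le i},j}$ satisfy
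\begin{equation}\label{eq:mean}
\E_y\bigl(A^0_i(y)-A^1_i(y)\bigr)\ge1/(2n).
\end{equation}
Call a seed $y\in\bits^d$ \emph{good for $i$} if $A^0_i(y)-A^1_i(y)\ge n^{-3}$. Write $\tau_i(y)=\tau(a_{\le i},j(i),y)$; this string has length at most $k-\Delta+2$. Lemma~\ref{lem:rec} gives:

\begin{quote}
(B) \emph{If $y$ is good for $i$, the decoder finds $a_{\le i}$ from $Q$, $y$ and $\tau_i(y)$.}
\end{quote}

\textbf{Looking for a good seed.} Let $\TR'$ be the Trevisan function for the short design with $d$ sets. For any string $x$ of length at most $n$, let $Y(x)\subset\bits^d$ be the set of values of $\TR'(x,\cdot)$. Each element of $Y(x)$ is computed from $x$ with $O(\log n)$ bits of advice.

\begin{quote}
(C) \emph{If no seed in $Y(x)$ is good for $i$, the decoder finds $x$ from $Q$, $a_{\le i}$ and a digest of $x$ of length at most $dn^{1/8}$.}
\end{quote}

Indeed, in this case the mean of $A^0_i-A^1_i$ on the values of $\TR'(x,\cdot)$ is less than $n^{-3}$, while its true mean is given by~(\ref{eq:mean}). View $A^0_i$ and $A^1_i$ as tests for $\TR'$ that ignore its seed. Then one of them has $|\adv(A^e_i,x)|\ge1/(8n)$. The decoder builds this test from $Q$ and $a_{\le i}$ and applies Lemma~\ref{lem:digest}.

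Now we choose the message.

\textbf{Case 1}. \emph{Some $y\in Y(z)$ is good for $i^*$.} Let $p=(z,\tau_{i^*}(y))$. The decoder computes $y$ from $z$, finds $a_{\le i^*}$ by (B), and finds $a$ by (A). The length of $p$ is at most $k+2$; we move the excess, if any, to the advice.

\textbf{Case 2}. \emph{No seed in $Y(z)$ is good for $i^*$, but some $y\in Y(a)$ is.} Let $p$ consist of $y$, $\tau_{i^*}(y)$ and the digest of $z$ from (C). The decoder finds $a_{\le i^*}$ by (B), then $z$ by (C), and then $a$ by (A).

\textbf{Case 3}. \emph{No seed in $Y(a)$ is good for $i^*$.} Take the least $i\ge0$ for which $Y(a)$ has no good seed. If $i=0$, let $p$ be the digest of $a$ from (C); it suffices, since $a_{\le0}$ is empty. If $i>0$, some $y\in Y(a)$ is good for $i-1$. Let $p$ consist of $y$, $\tau_{i-1}(y)$ and the digest of $a$ from (C). The decoder finds $a_{\le i-1}$ by (B), gets $a_{\le i}$ with one bit of advice, and finds $a$ by (C).

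In Cases 2 and 3 we have $|p|\le d+(k-\Delta+2)+dn^{1/8}\le k$ for large $n$. In all cases we pad $p$ to length $k$.

It remains to count the resources. The encoder computes every part of $p$ from $a$ and the advice, without using $Q$. Each level of the recursion consists of $O(1)$ polynomial-time steps and at most one recursive call. So the total length of the advice is $O(\log n+\log n^{1/2}+\log n^{1/4}+\cdots)=O(\log n)$. The circuit passed to the recursive call has size at most $|Q|+\poly(n)$, and there are $O(\log\log n)$ levels, so the total time is polynomial. This proves (CS).\qed

\section{Muchnik's Theorem and Condensers}\label{sec:random}

In this section we prove Theorem~\ref{th:random}. The usual approach, going back to~\cite{wz}, has $O(\log n)$ steps. Each step extracts a constant fraction of the information in $a$ that is still missing from the message, and spends $O(\log n)$ random bits. We will keep most of the missing information in a short auxiliary string, so that $O(\log\log n)$ random bits per step are enough. This string is refilled from a longer one, that one from a still longer one, and so on. The point is that all the refills in one step can share the same random bits.

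We freely use the symmetry of information: $\KS(x,y\mid w)=\KS(x\mid w)+\KS(y\mid x,w)+O(\log N)$ for $x,y$ of length at most $N$, uniformly in $w$. Fields $\F_{2^p}$ can be constructed in time $\poly(p)$~\cite{shoup}.

\subsection{Condensers with Very Short Seeds}

We combine Zuckerman's point--line condenser~\cite{zuckerman} (see also~\cite{bkssw}) with the curve merger of~\cite{dw,dkss}. A combination of this kind was used by Raz~\cite{raz}. We need a version for individual strings of arbitrarily small complexity, so we give the details. Two known results are used.

\begin{itemize}
\item \emph{Incidence theorem} (\cite{bkt,bgk}, in the form given in~\cite{zuckerman}). There is a constant $\alpha\in(0,1/2)$ such that for every prime $p$ and every $M\le2^{1.9p}$, at most $M$ points and at most $M$ lines in the plane over $\F_{2^p}$ have $O(M^{3/2-\alpha})$ incidences.
\item \emph{Zeros with multiplicities}~\cite{dkss}. For a nonzero polynomial $P$ in $r$ variables over $\F_q$, the multiplicities of its zeros in $\F_q^r$ sum to at most $q^{r-1}\deg P$.
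\end{itemize}

Here $P$ has multiplicity at least $M$ at a point if all its Hasse derivatives of order less than $M$ vanish there. A \emph{curve} is a polynomial map $\Gamma\colon\F_q\to\F_q^r$.

\begin{lemma}\label{lem:curves}
Let $\Lambda\ge2$ be a power of $2$, $\delta\le1/2$, $q=(2\Lambda/\delta)^4$ and $T\subset\F_q^r$. Let $X$ be the union of the images of all curves $\Gamma$ of degree at most $\Lambda$ such that $\Gamma(s)\in T$ for at least $\delta q$ values of $s$. Then $\#X\le q(\#T)^{4/3}$.
\end{lemma}

\begin{proof}
We may assume that $\#X\ge q$. Let $r'=\lfloor\log_q\#X\rfloor$ and $H=\delta q/(2\Lambda)=q^{3/4}$. It is enough to show that $\#T\ge H^{r'}$; suppose not.

Under a random affine map $\F_q^r\to\F_q^{r'}$, each point lies in the image of $X$ with probability at least $1/2$, by pairwise independence. Fix a map for which this image $X'$ covers at least half of $\F_q^{r'}$. Let $T'$ be the image of $T$. Affine maps do not increase the degrees of curves.

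For large even $M$ we have $\binom{HM+r'}{r'}>\#T'\cdot\binom{M-1+r'}{r'}$. So some nonzero polynomial $P$ of degree at most $HM$ has multiplicity at least $M$ on $T'$. Any Hasse derivative of $P$ of order less than $M/2$ has multiplicity greater than $M/2$ on $T'$. Its composition with the image of one of our curves has degree at most $\Lambda HM=\delta qM/2$ and more than $\delta qM/2$ roots counted with multiplicity, so it is zero. Thus $P$ has multiplicity at least $M/2$ on $X'$. This gives $(q^{r'}/2)(M/2)\le HMq^{r'-1}$, contrary to $H\le q/8$.
\end{proof}

In the next two lemmas the functions are computable in time $\poly(N,\log(1/\delta))$. Their seed $s$ has length $O(\log(1/\delta))$, and \emph{this length does not depend on $N$}.

\begin{lemma}\label{lem:con}
For every constant $R\ge1$ there is a rational constant $\gamma\in(0,1/R]$ with the following property. For all $N$ and $\delta$ there is a function $\Con(x,s)$ with $\lfloor\gamma N\rfloor$ output bits such that for all $x\in\bits^N$ and all $w$, with probability at least $1-\delta$ over $s$,
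$$\KS(\Con(x,s)\mid w)\ge\min\{R\gamma\KS(x\mid w),\ \tfrac23\gamma N\}-O(\log(N/\delta)).$$
\end{lemma}

\begin{proof}
All complexities here are conditional on $w$. Let $p$ be the least prime with $3p\ge N$. Pad $x$ and read it as $(x_1,x_2,x_3)\in\F_{2^p}^3$. Form two strings of length $2p$: the point $(x_1,x_1x_2+x_3)$ and the line with coefficients $(x_2,x_3)$. They are incident, and together they determine $x$.

Let $\mu$ be the larger of their complexities. If $\mu+1\le1.9p$, apply the incidence theorem to all points and lines of complexity at most $\mu$. Their incidences can be enumerated, so $\KS(x)\le(3/2-\alpha)\mu+O(\log N)$. With $\theta=1/(3/2-\alpha)\in(2/3,1)$, we therefore always have
$$\mu\ge\min\{\theta\KS(x),\ 0.95\cdot\tfrac23N\}-O(\log N).$$

Apply the same operation to both strings, and continue for $h$ rounds. Choose the constant $h\ge1$ so that $\gamma=1.01(2/3)^h$ satisfies $R\gamma\le\frac34\theta^h$. We get $\Lambda=2^h$ strings of equal length. By the prime number theorem this length is at most $\gamma N$ for large $N$; for bounded $N$ the lemma is trivial. By induction on the rounds, one of the strings has complexity at least
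\begin{equation}\label{eq:row}
\min\{\theta^h\KS(x),\ 0.95(2/3)^hN\}-O(\log N).
\end{equation}

Let $q=(2\Lambda/\delta)^4$. Read the strings as vectors over $\F_q$, and let $\Gamma$ be the curve of degree less than $\Lambda$ that takes these values at $\Lambda$ fixed elements of $\F_q$. Let $\Con(x,s)$ be $\Gamma(s)$, padded or cut to length $\lfloor\gamma N\rfloor$. Only $O(\log q)$ bits can be cut.

Let $j$ be the least integer such that $\KS(\Gamma(s))\le j$ for at least $\delta q$ values of $s$. Apply Lemma~\ref{lem:curves} to the set $T$ of vectors of complexity at most $j$. The resulting set $X$ is enumerable and contains all our $\Lambda$ vectors, so their complexities are at most $4j/3+O(\log(N/\delta))$. Hence $j$ is at least $3/4$ of the quantity~(\ref{eq:row}), up to $O(\log(N/\delta))$. By the choice of $j$, we have $\KS(\Gamma(s))\ge j$ with probability at least $1-\delta$. It remains to note that $\frac34\theta^h\ge R\gamma$ and $\frac34\cdot0.95>\frac23\cdot1.01$.
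\end{proof}

Several independent values of $\Con$ capture most of the information in $x$.

\begin{lemma}\label{lem:cap}
For all $N$ and $\delta$ there is a function $\Capt(x,s)$ with $\lfloor N/32\rfloor$ output bits such that for all $x\in\bits^N$ and all $w$ with $\KS(x\mid w)\le N/256$, with probability at least $1-\delta$ over $s$,
$$\KS(x\mid w,\Capt(x,s))\le\KS(x\mid w)/32+O(\log(N/\delta)).$$
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:con} with $R=160$. Concatenate $J=\lceil4/(R\gamma)\rceil\le5/(R\gamma)$ values of $\Con(x,\cdot)$, with independent seeds and error probability at most $\delta/J$ each. The total length is at most $5N/R=N/32$.

Let $\chi_j$ be the complexity of $x$ given $w$ and the first $j$ values. Then $R\gamma\chi_j\le\frac23\gamma N+O(1)$. So, except with probability $\delta/J$, the next value has complexity at least $R\gamma\chi_j-O(\log(N/\delta))$ under the same condition. This value is computed from $x$ and a short seed. By the symmetry of information, $\chi_{j+1}\le(1-R\gamma)\chi_j+O(\log(N/\delta))$. Finally, $J$ is a constant and $(1-R\gamma)^J\le\exp(-4)<1/32$.
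\end{proof}

\subsection{Adding Information to the Message}

The message will always have length $k$. We add information to it by making a step in an expander graph, as in~\cite{gw}. For even $\ell$, read $y\in\bits^\ell$ as a pair $(y_1,y_2)$ of elements of $\F_{2^{\ell/2}}$, and let
$$B(y)=\bigl(\langle1,y_2\rangle,\langle y_1,y_2\rangle,\dots,\langle y_1^{k-1},y_2\rangle\bigr)\in\bits^k.$$
This is a generator from~\cite{aghp}. As in~(\ref{eq:code}), every nonempty sum of its bits has bias at most $k2^{-\ell/2}$. These biases are the nontrivial eigenvalues of the random step $z\mapsto z\oplus B(y)$. Hence for all $A,A'\subset\bits^k$ the expander mixing lemma gives
\begin{multline}\label{eq:mixing}
\#\{(z,y):z\in A,\ z\oplus B(y)\in A'\}\\
\le2^{\ell-k}\,\#A\,\#A'+k2^{\ell/2}\sqrt{\#A\,\#A'}.
\end{multline}

\begin{lemma}\label{lem:add}
Let $|a|=n$, $|z|=k$ and $|y|=\ell$, where $k,\ell\le2n$. Suppose that, up to $O(\log n)$ terms,
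$$\KS(a\mid w)\le k,\qquad\KS(y,z\mid a,w)=0,\qquad\KS(y\mid z,w)\ge2\ell/3.$$
Then $z'=z\oplus B(y)$ satisfies
$$\KS(a\mid z',w)\le\max\{\ell/3,\ \KS(a\mid z,w)-\ell/3\}+O(\log n).$$
\end{lemma}

\begin{proof}
We omit the condition $w$ and the $O(\log n)$ terms. Let $A$ and $A'$ consist of the $k$-bit strings of complexity at most $\KS(z)$ and at most $\KS(z')$, respectively. The pairs counted in~(\ref{eq:mixing}) can be enumerated, and $(z,y)$ is among them. So
$$\KS(z)+\frac{2\ell}3\le\KS(z,y)\le\max\Bigl\{\ell-k+\KS(z)+\KS(z'),\ \frac{\ell+\KS(z)+\KS(z')}2\Bigr\}.$$
Therefore $\KS(z')\ge\min\{k-\ell/3,\ \KS(z)+\ell/3\}$. Both $z$ and $z'$ are simple given $a$, so $\KS(a\mid z)=\KS(a)-\KS(z)$ and $\KS(a\mid z')=\KS(a)-\KS(z')$. Since $\KS(a)\le k$, the claim follows.
\end{proof}

\subsection{Proof of Muchnik's Theorem with Random Bits}

A function $\Ext\colon\bits^n\times\bits^d\to\bits^m$ is a \emph{$(K,\eps)$-extractor} if, for every set $S\subset\bits^n$ of size at least $K$, its value on a random element of $S$ and a random seed is within statistical distance $\eps$ of uniform. It is \emph{explicit} if it is computable in polynomial time. For the last few steps we use a theorem of Guruswami, Umans and Vadhan~\cite{guv}: \emph{for all $\kappa\le n$ and $\delta>0$ there is an explicit $(2^\kappa,\delta)$-extractor with $m\ge\kappa/2$ and $d=O(\log(n/\delta))$.}

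We now prove Theorem~\ref{th:random}. We may assume that $n$ is large.

\smallskip
\textbf{Parameters.} Let $\delta$ be $\eps/\log^3n$ rounded down to a power of $2$. Let $\Con$ and $\gamma$ be given by Lemma~\ref{lem:con} with $R=2^{11}$, and let $\beta=256\gamma\le1/8$. Put $I=\lceil\log n\rceil$ and
$$g_t=2n(1-\beta/4)^t,\qquad\ell_t=2\lfloor\beta g_t/2\rfloor,\qquad N_{i,t}=\lfloor64\cdot4^ig_t\rfloor.$$
The number $g_t$ will bound the information still missing before step $t$. We make steps $t=0,1,\dots$ while $g_t\ge c\log n$, where $c$ is a large constant. The steps with $g_t\ge\log^3n$ form the \emph{first phase}, and the others form the \emph{second phase}. The two phases have $O(\log n)$ and $O(\log\log n)$ steps.

\smallskip
\textbf{The algorithm.} We keep a message $Z\in\bits^k$, initially zero. In the first phase we also keep strings $W_0,\dots,W_I$. The string $W_0$ is always empty, and $W_I$ always holds $a$. Initially all $W_i$ with $i\ge1$ hold $a$. Before step $t$, each $W_i$ with $i\ge1$ is padded to length exactly $N_{i,t}$.

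In a step of the first phase we take a new seed $s_t=(s',s'')$. Let $y$ be $\Con(W_1,s')$, cut or padded by $O(1)$ bits to length $\ell_t$. Then we make the simultaneous assignments
\begin{align*}
Z&\leftarrow Z\oplus B(y),\\
W_i&\leftarrow\bigl(y,\ W_{i-1},\ \Capt(W_{i+1},s'')\bigr)\qquad(0<i<I).
\end{align*}
The three parts of the new $W_i$ have known lengths and are simply concatenated. They fit, since their total length is at most
$$g_t+64\cdot4^ig_t\Bigl(\frac14+\frac4{32}\Bigr)\le32\cdot4^ig_t\le N_{i,t+1}.$$

In a step of the second phase we take a new seed $s_t$ for a $(2^{\lceil g_t/4\rceil},\delta/2)$-extractor from~\cite{guv}. Let $y$ be the first $\ell_t\le g_t/8$ bits of $\Ext(a,s_t)$, and again put $Z\leftarrow Z\oplus B(y)$.

The seed $s$ is the concatenation of all $s_t$, and $F(a,s)$ is the final $Z$. All strings have length $\poly(n)$, so the time is polynomial. The length of $s$ is $O(\log n\log(1/\delta))+O(\log\log n\cdot\log n)$, as required.

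\smallskip
\textbf{The invariants.} Let $w_t=(b,n,k,\eps,s_0,\dots,s_{t-1})$. The values of $Z$ and $W_i$ before step $t$ are computable from $a$ and $w_t$. For these values put
$$\varphi_i(t)=\KS(a\mid w_t,Z,W_i).$$
Since $W_0$ is empty, $\varphi_0(t)$ makes sense in both phases. We claim that with probability at least $1-\eps$,
\begin{align}
\varphi_0(t)&\le g_t&&\text{for all $t$},\label{eq:inv0}\\
\varphi_i(t)&\le4^{-i}g_t+(t+1)c_1\log n&&\text{for $0\le i\le I$ in the first phase}.\label{eq:invi}
\end{align}
Here $c_1$ is a large constant; the constants in the $O(\log n)$ terms below depend neither on $c_1$ nor on $c$. After the last step, (\ref{eq:inv0}) gives the theorem (with $c+1$ in place of $c$).

Both inequalities hold for $t=0$. Also, (\ref{eq:invi}) always holds for $i=I$, and for $i=0$ it follows from~(\ref{eq:inv0}). Fix seeds $s_0,\dots,s_{t-1}$ for which the inequalities hold before step $t$. We show that they hold after it, except with probability $I\delta$. This is enough, since $O(\log n)\cdot I\delta\le\eps$. We write $g,\ell,w,\varphi_i$ for the values before the step.

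\smallskip
\textbf{Preserving~(\ref{eq:invi}).} Let $0<i<I$, and put
$$\chi=\KS(W_{i+1}\mid w,Z,W_{i-1}),\qquad\psi=\KS(a\mid w,Z,W_{i-1},W_{i+1}).$$
By the symmetry of information, $\chi+\psi=\varphi_{i-1}+O(\log n)$. In particular, $\chi\le\varphi_0+O(\log n)\le2g\le N_{i+1,t}/256$. So Lemma~\ref{lem:cap} applies to $W_{i+1}$ with the condition $(w,Z,W_{i-1})$. All these strings were fixed before $s''$ was chosen, so the lemma fails with probability at most $\delta$ for each $i$. We use the union bound over $i$; no independence is needed.

The new $W_i$ contains $y$, so together with the new $Z$ it determines the old $Z$. It also contains the old $W_{i-1}$ and $\Capt(W_{i+1},s'')$. To describe $a$, we first describe the old $W_{i+1}$. Since $\psi\le\varphi_{i+1}+O(1)$, we get
\begin{align*}
\varphi_i(t+1)&\le\chi/32+\psi+O(\log n)\\
&\le\tfrac1{32}\varphi_{i-1}+\tfrac{31}{32}\varphi_{i+1}+c_1\log n\\
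&\le\bigl(\tfrac18+\tfrac14\bigr)4^{-i}g+(t+2)c_1\log n.
\end{align*}
As $3g/8\le g_{t+1}$, this proves~(\ref{eq:invi}) for $t+1$.

\smallskip
\textbf{Preserving~(\ref{eq:inv0}).} Suppose first that $\varphi_0<g/2$. We can recover the old $Z$ by specifying $y$, so
$$\varphi_0(t+1)\le g/2+\ell+O(\log n)\le5g/8+O(\log n)\le g_{t+1}.$$
Now let $\varphi_0\ge g/2$. We check that, except with probability $\delta$,
\begin{equation}\label{eq:y}
\KS(y\mid w,Z)\ge2\ell/3-O(\log n).
\end{equation}

In the first phase $t=O(\log n)$ and $g\ge\log^3n$. So~(\ref{eq:invi}) gives, for large $n$,
$$\KS(W_1\mid w,Z)\ge\varphi_0-\varphi_1-O(\log n)\ge g/8.$$
Since $R\gamma g/8=\beta g\ge\ell$ and $\gamma N_{1,t}=\ell+O(1)$, Lemma~\ref{lem:con} yields~(\ref{eq:y}).

In the second phase, let $T$ be the set of $\ell$-bit strings whose complexity given $(w,Z)$ is less than $\ell-\log(2/\delta)$. Its density is less than $\delta/2$. By the extractor property, fewer than $2^{\lceil g/4\rceil}$ strings $x$ satisfy $\Pr_{s_t}[\Ext(x,s_t)\in T]>\delta$. These strings can be enumerated given $(w,Z)$, so their conditional complexity is at most $g/4+O(\log n)<g/2$. Hence $a$ is not one of them, and~(\ref{eq:y}) follows.

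Finally, $\KS(a\mid w)\le\KS(a\mid b)+O(1)\le k+O(1)$, and $y$ is computed from $a$, $w$ and the $O(\log n)$ bits of $s_t$. So Lemma~\ref{lem:add} applies and gives
$$\varphi_0(t+1)\le g-\beta g/3+O(\log n)\le(1-\beta/4)g=g_{t+1},$$
because $g\ge c\log n$ and $c$ is large. Theorem~\ref{th:random} is proven.\qed

\smallskip
\textbf{Remark}. The first phase has $\Theta(\log n)$ steps, and the proof needs all of them to succeed. This union bound alone costs $\Theta(\log\log n)$ random bits per step, which is why the argument does not reach $d=O(\log n)$.

\subsection{Explicit Extractors}

In~\cite{mrs}, Muchnik's theorem is derived from extractors. We can now go in the opposite direction. The known explicit extractors with logarithmic entropy loss use seeds of length $O(\log n\log k)$ for constant error~\cite{guv}. With a seed of length $O(\log n)$, the smallest known loss is $k/\poly(\log n)$~\cite{dkss,tu}; repeating those constructions saves only a factor of $\log\log n$ in the first bound.

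\begin{theorem}\label{th:ext}
For all $k\le n$ and $1/n\le\eps\le1/2$ there is an explicit $(2^k,2\eps)$-extractor with $d=O(\log n\cdot\log((\log n)/\eps))$ and $m=k+d-O(\log n)$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. By averaging, it is enough to consider sets $S$ of size exactly $2^k$. Let $b$ be the list of elements of $S$. Then $\KS(a\mid b)\le k'$ for all $a\in S$, where $k'=k+O(1)$ does not depend on $S$. Take $F$ from Theorem~\ref{th:random} and the generator $B$, both with output length $k'$, and put
$$\Ext(a,(s,y))=\bigl(s,\ F(a,s)\oplus B(y)\bigr),\qquad y\in\bits^\ell.$$

Discard the pairs $(a,s)$ with $\KS(a\mid b,s,F(a,s))>c\log n$; their probability is at most $\eps$. For fixed $s$, every value of $F(\cdot,s)$ has at most $2n^c$ remaining preimages in $S$. So the remaining part $\mu_s$ of the distribution of $F(a,s)$ satisfies $\|\mu_s\|_2^2\le2n^c2^{-k}$.

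Adding $B(y)$ multiplies each nontrivial Fourier coefficient of $\mu_s$ by at most $k'2^{-\ell/2}$ in absolute value. By the Cauchy--Schwarz inequality, the $L_1$-distance from the result to the uniform measure of the same mass is at most
$$2^{k'/2}\cdot k'2^{-\ell/2}\cdot\sqrt{2n^c2^{-k}}.$$
This is less than $\eps$ for a suitable $\ell=O(\log n)$. So the output is within distance $2\eps$ of uniform. The seed has length $d=|s|+\ell$, and the output has length $|s|+k'\ge k+d-\ell$.
\end{proof}

\end{document}
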